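\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}{COROLLARY}
\newtheorem{lem}{LEMMA}
\newtheorem{prop}{PROPOSITION}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lp}{\Lambda^{\rm prod}}

\begin{document}
\title{\bf Maximal Boson Bunching and the Optimal Constant in the
Permanent-on-Top Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much more strongly $n$ bosons with internal degrees of
freedom can bunch in a linear interferometer than $n$ identical bosons.
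Equivalently, we find the optimal exponential constant in the
permanent-on-top inequality of Soules and in the Bapat--Sunder
inequality, both of which are known to fail with constant one. For every
positive semidefinite $n\times n$ matrix $A$, the largest eigenvalue of
the Schur power matrix is at most $e^{\gamma n}\per A$, where $\gamma$ is
Euler's constant. The number $e^\gamma$ cannot be lowered, even for real
matrices and unentangled internal states. For $o(n)$ output modes we also
find the optimal rate for each number of internal states, and show that a
Haar random interferometer attains it. For two polarizations the
enhancement is $(e/2)^{n+o(n)}$.
\end{abstract}

\section{Introduction}

Identical bosons tend to leave an interferometer through the same
outputs. It was expected that they do so more often than bosons which can
be told apart by an internal degree of freedom, such as polarization
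\cite{ShPRL}. This expectation corresponds to two old conjectures about a
positive semidefinite $n\times n$ matrix $A$. The {\it Schur power matrix}
$\Pi(A)$ has rows and columns labeled by permutations, and entries
\beq
\Pi(A)_{\sigma,\tau}=\prod_{i=1}^n A_{\sigma(i)\tau(i)}\ .
\eeq
Its smallest eigenvalue is $\det A$ \cite{Schur}, and $\per A$ is always
an eigenvalue. Let $\Lambda(A)$ be the largest one. Soules \cite{Soules}
conjectured in 1966 that
\beq\label{pot}
\Lambda(A)\leq \per A\ .
\eeq
Bapat and Sunder \cite{BS} proposed the weaker inequality
\beq\label{bs}
\per(A\circ B)\leq \per A\ ,
\eeq
where $\circ$ is the entrywise product and $B$ is a {\it correlation
matrix}, i.e., positive semidefinite with unit diagonal. Either Lieb's
permanental dominance conjecture \cite{Lieb} or (\ref{bs}) would follow
from (\ref{pot}); see \cite{Wanless} for a survey.

Both inequalities are false. Shchesnovich \cite{Sh} disproved (\ref{pot})
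for $n=5$, and Drury disproved (\ref{bs}) for $n=7$ \cite{Drury}, and
later for real matrices \cite{Drury2}. Seron, Novo and Cerf \cite{SNC}
showed that, with two output modes and two polarizations, the ratio of the
two sides of (\ref{bs}) can grow linearly in $n$. This {\it anomalous
bunching} has been studied further in \cite{PNC,PCN}.

These examples leave open how large the failure can be. Direct sums of
counterexamples give ratios $C^n$ with $C$ slightly larger than $1$. The
best general upper bound for (\ref{pot}) that we know of has
$C=e^{1+\gamma}\approx 4.84$, and is implicit in \cite{AGOS}. Here
$\gamma=0.577\dots$ is Euler's constant. In this paper we close the gap.
The optimal constant, for both inequalities, is
$$
C=e^\gamma\approx 1.78\ .
$$
We also show that the failure is typical. For a random interferometer with
few monitored outputs it occurs at the largest possible exponential rate,
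and this rate is positive already for two outputs.

The idea comes from Seiringer's work on rotating gases \cite{Sei}. He
showed that the ground state without any symmetry restriction is described
by a convex variational problem for one-particle density matrices, while
the natural functional for bosons is its restriction to rank one. When the
optimal density matrix has higher rank, the bosonic sector misses the
optimum by an extensive amount, and the optimum is exponentially
degenerate. We shall see that $\log\Lambda(A)$ and $\log\per A$ are related
in the same way. The density matrix functionals that occur are known from
algorithms for approximating permanents \cite{AGOS,YP,AE}. What has to be
added is that they control {\it all} symmetry sectors with no further loss.
The main step is an operator inequality, Lemma~\ref{L1}, whose constant
does not depend on the number of internal states.

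We now fix the notation. Write $A_{ij}=\langle v_i,v_j\rangle$ with
$v_i\in\C^d$. We assume that all $v_i\neq0$, since otherwise $\Pi(A)=0$.
Let $a^*$ be the creation operator on the bosonic Fock space over
$\C^d\otimes\C^q$, with vacuum $\Omega$, and let $e_1,\dots,e_q$ be the
standard basis of $\C^q$. For a unit vector $\xi\in(\C^q)^{\otimes n}$ put
\beq\label{psi}
\Psi_\xi=\sum_{\alpha_1,\dots,\alpha_n=1}^q\xi_{\alpha_1\dots\alpha_n}\,
a^*(v_1\otimes e_{\alpha_1})\cdots a^*(v_n\otimes e_{\alpha_n})\,\Omega\ ,
\qquad
\Lambda_q(A)=\max_\xi\|\Psi_\xi\|^2\ .
\eeq
Suppose that an interferometer is given by a unitary $m\times m$ matrix
$U$, and that
\beq\label{haar}
v_i=(U_{1i},\dots,U_{di})\ ,\qquad 1\leq i\leq n\leq m\ .
\eeq
If one boson enters each of the first $n$ inputs, and their joint internal
state is $\xi$, then $\|\Psi_\xi\|^2$ is the probability that all of them
leave through the first $d$ outputs.

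By the commutation relations,
\beq\label{wick}
\|\Psi_\xi\|^2=\sum_{\sigma\in S_n}\langle\xi,T_\sigma\xi\rangle
\prod_{i=1}^n A_{i\sigma(i)}\ ,
\eeq
where $T_\sigma$ permutes the tensor factors. Hence $\Lambda_1(A)=\per A$.
For a product state $\xi=w_1\otimes\dots\otimes w_n$, (\ref{wick}) equals
$\per(A\circ B)$ with $B_{ij}=\langle w_i,w_j\rangle$. We denote the maximum
over product states by $\Lp_q(A)$. It is the maximum of $\per(A\circ B)$
over correlation matrices of rank at most $q$.

The matrix $\Pi(A)$ and the form (\ref{wick}) come from the same element of
the group algebra of $S_n$, in the regular representation and in
$(\C^q)^{\otimes n}$, respectively. The latter contains exactly those
irreducible representations whose Young diagrams have at most $q$ rows.
Since $\Pi(A)$ is the Gram matrix of the vectors
$v_\sigma=v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(n)}\in(\C^d)^{\otimes n}$,
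it vanishes on diagrams with more than $d$ rows. Consequently,
\beq\label{chain}
\per A\leq\Lp_q(A)\leq\Lambda_q(A)\leq\Lambda(A)\ ,\qquad
\Lambda_q(A)=\Lambda(A)\quad\mbox{for } q\geq d\ .
\eeq

The next section introduces the two variational problems that govern these
quantities.

\section{Density Matrix Functionals}

A density matrix is an operator $\rho\geq 0$ on $\C^d$ with $\Tr\rho=1$.
We define
\beq
M_q(A)=\max\Big\{\prod_{i=1}^n\langle v_i,\rho\, v_i\rangle\, :\,
\rho \mbox{ a density matrix},\ {\rm rank}\,\rho\leq q\Big\}\ .
\eeq
The problem for $q=1$ plays the role of the Gross--Pitaevskii problem in
\cite{Sei}, and the one for $q=d$ that of the density matrix problem. With
$\psi=\Gamma'/\Gamma$, let
\beq
c_q=\gamma+\psi(q)-\log q=\sum_{j=1}^{q-1}\frac1j-\log q\ .
\eeq
These numbers increase from $c_1=0$ and $c_2=\log(e/2)$ to the limit
$\gamma$.

\begin{prop}[Internal states and rank]\label{P1}
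For all $n$, $d$ and $q$,
\beq\label{sand}
n!\,M_q(A)\leq\Lp_q(A)\leq\Lambda_q(A)\leq n!\binom{n+dq-1}{n}M_q(A)\ ,
\eeq
and
\beq\label{round}
M_q(A)\leq e^{c_qn}M_1(A)\ .
\eeq
\end{prop}

Inequality (\ref{round}) is the rounding bound of Yuan and Parrilo
\cite{YP}. The case $q=1$ of (\ref{sand}) is well known. The general case
follows by purification, as in the postselection argument of \cite{CKR}.

The binomial coefficient in (\ref{sand}) is $e^{o(n)}$ if $dq=o(n)$. In
general both $d$ and $q$ can be as large as $n$, and then (\ref{sand}) is
too weak. For this range we use the functional of Anari and Ebrahimnejad
\cite{AE},
\beq
\E[P]=\sum_{i=1}^n\log\langle v_i,Pv_i\rangle+\log\det P-\Tr(P-1)\ ,
\eeq
defined for $P>0$ on $\C^d$. We denote its supremum by $E(A)$.

\begin{prop}[Maximizer of $\E$, \cite{AE}]\label{P2}
The functional $\E$ has a unique maximizer $P$. It satisfies
\beq\label{EL}
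\sum_{i=1}^n\frac{|v_i\rangle\langle v_i|}{\langle v_i,Pv_i\rangle}
=1-P^{-1}\ ,\qquad \Tr(P-1)=n\ .
\eeq
Moreover,
\beq\label{low}
\per A\geq e^{E(A)-\gamma n}\ .
\eeq
\end{prop}

By (\ref{EL}), $P-1$ is a one-particle density matrix normalized to $n$
particles. Both propositions are proved in the Appendix.

\section{Main Results}

The first theorem holds for every order and every rank, and for arbitrary
entangled internal states.

\begin{thm}[Upper bound in all symmetry sectors]\label{T1}
For every positive semidefinite $n\times n$ matrix $A$ with positive
diagonal,
\beq\label{main}
\Lambda(A)\leq e^{E(A)}\leq e^{\gamma n}\per A\ .
\eeq
In particular, $\per(A\circ B)\leq e^{\gamma n}\per A$ for every
correlation matrix $B$.
\end{thm}

\begin{thm}[Optimality]\label{T2}
For every $n\geq2$ there is a real $n\times n$ correlation matrix $A$ such
that
\beq
\Lambda(A)\geq\per(A\circ A)\geq
\exp\Big(\gamma n-6n^{2/3}\sqrt{\log(n+1)}\Big)\per A\ .
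\eeq
\end{thm}

Thus $e^\gamma$ is the smallest $C$ for which (\ref{pot}), or (\ref{bs}),
holds in all orders after multiplying the right side by $C^n$. The answer
is the same for real and for complex matrices.

\bigskip
\noindent{\bf Remark 1.} The bound $\per A\leq e^{E(A)}$ is due to
\cite{AE}. Together with the majorization theorem for Schur products in
\cite{BS}, their argument can be made to cover product states. It rests on
a pointwise estimate for each factor of a product of linear forms, however,
and an entangled $\xi$ does not give such a product. The first inequality
in (\ref{main}) is the new one.

\bigskip
\noindent{\bf Remark 2.} Let $\chi$ be a character of a subgroup
$G\subset S_n$. The function $\chi/\chi(1)$, extended by zero, is positive
definite on $S_n$. Theorem~\ref{T1} therefore gives
\beq
\frac1{\chi(1)}\sum_{\sigma\in G}\chi(\sigma)\prod_{i=1}^nA_{i\sigma(i)}
\leq e^{\gamma n}\per A
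\eeq
for all $G$ and $\chi$. Lieb's conjecture asserts this without the factor
$e^{\gamma n}$, and we do not prove it. Theorem~\ref{T2} shows that the
factor cannot be reduced to $C^n$ with $C<e^\gamma$ by using positive
definiteness alone. For recent progress on Lieb's conjecture see \cite{Li},
and for the proof of Chollet's inequality $\per(A\circ B)\leq\per A\per B$,
one of its special cases, see \cite{Zhang}.

\bigskip
We turn to a limited number of outputs and of internal states. By
(\ref{chain}) it is enough to consider $q\leq d$.

\begin{thm}[Few outputs and random interferometers]\label{T3}
Let $d\geq2$ and $1\leq q\leq d$ depend on $n$, with $d/n\to0$.
\begin{itemize}
\item[(a)] Uniformly over all $A$ of rank at most $d$,
\beq
\Lambda_q(A)\leq e^{c_qn+o(n)}\per A\ .
\eeq
\item[(b)] Let $m\geq n$ depend on $n$ in any way, let $U$ be Haar
distributed, and define $A$ by (\ref{haar}). Then, in probability,
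\beq
\frac1n\log\frac{\Lp_q(A)}{\per A}-c_q\to0\ ,\qquad
\frac1n\log\frac{\Lambda_q(A)}{\per A}-c_q\to0\ .
\eeq
\end{itemize}
\end{thm}

\noindent{\bf Remark 3.} For $d=q=2$, the setting of \cite{SNC}, the largest
enhancement is therefore $(e/2)^{n+o(n)}$. It is reached with high
probability by a random interferometer, and without entanglement. For the
lower bound it suffices to give the $i$th photon the polarization
$\bar v_i/|v_i|$. These are statements about ratios; the probabilities
themselves are exponentially small in this regime. We do not know whether
the rate $c_q$ remains an upper bound when $q$ is fixed and $d$ is
proportional to $n$. There we have only the rate $\gamma$ of
Theorem~\ref{T1}.

\bigskip
As in \cite{Sei}, the loss of Bose symmetry comes with a large degeneracy.
Here we can identify its rate.

\begin{cor}[Degeneracy of the top eigenvalue]\label{C1}
Fix $d\geq2$, let $A$ be as in Theorem~\ref{T3}(b), and let ${\cal N}$ be
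the multiplicity of the largest eigenvalue of $\Pi(A)$. Then
$n^{-1}\log{\cal N}\to\log d$ in probability.
\end{cor}

\section{Proofs}

Section~\ref{prel} contains two lemmas. The first gives Theorem~\ref{T1}
in Section~\ref{s1}. The second is used for Theorems~\ref{T2} and~\ref{T3}
in Sections~\ref{s2} and~\ref{s3}. Corollary~\ref{C1} is proved in
Section~\ref{s4}.

\subsection{Preliminaries}\label{prel}

For an operator $g$ on $\C^d$, let ${\cal G}(g)$ be the second quantization
of $g\otimes1$. It acts as $(g\otimes1)^{\otimes k}$ on the $k$-particle
space. We have ${\cal G}(gh)={\cal G}(g){\cal G}(h)$ and
\beq\label{inter}
{\cal G}(g)\,a^*(v\otimes w)=a^*(gv\otimes w)\,{\cal G}(g)\ .
\eeq
The following lemma removes one creation operator at the price of changing
$g$. No internal state has to be assigned to the removed particle.

\begin{lem}\label{L1}
Let $g>0$, $v\neq0$ and $\kappa>0$, and assume that
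$g^{-1}-\kappa|v\rangle\langle v|>0$. Let $\tilde g$ be the inverse of this
operator. Let $F_1,\dots,F_q$ be vectors with finitely many particles, and
put $\Psi=\sum_\alpha a^*(v\otimes e_\alpha)F_\alpha$. Then
\beq\label{step}
\langle\Psi,{\cal G}(g)\Psi\rangle\leq\frac1{e\kappa}\,
\frac{\det\tilde g}{\det g}\,\sum_{\alpha=1}^q
\langle F_\alpha,{\cal G}(\tilde g)F_\alpha\rangle\ .
\eeq
\end{lem}

\begin{proof}
Put $t=\kappa\langle v,gv\rangle$ and $u=g^{1/2}v/|g^{1/2}v|$. Then
$$
g^{-1}-\kappa|v\rangle\langle v|
=g^{-1/2}\big(1-t|u\rangle\langle u|\big)g^{-1/2}\ .
$$
Hence $0<t<1$, and
\beq\label{gt}
\tilde g=g^{1/2}\big(1-t|u\rangle\langle u|\big)^{-1}g^{1/2}\ ,\qquad
\frac{\det\tilde g}{\det g}=\frac1{1-t}\ .
\eeq
Let $b_\alpha^*=a^*(u\otimes e_\alpha)$ and
$H_\alpha={\cal G}(g^{1/2})F_\alpha$. By (\ref{inter}), the left side of
(\ref{step}) equals $(t/\kappa)\|\sum_\alpha b_\alpha^*H_\alpha\|^2$. The
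commutation relations give
\beq
\Big\|\sum_\alpha b^*_\alpha H_\alpha\Big\|^2=\sum_\alpha\|H_\alpha\|^2+
\sum_{\alpha,\beta}\langle b_\beta H_\alpha,b_\alpha H_\beta\rangle\ .
\eeq
By Schwarz's inequality, the double sum is at most
$\sum_{\alpha,\beta}\|b_\beta H_\alpha\|^2$. Let
$N=\sum_\beta b_\beta^*b_\beta$ be the number of particles in the mode $u$,
whatever their internal state. We have shown that
\beq\label{blind}
\langle\Psi,{\cal G}(g)\Psi\rangle\leq\frac1\kappa\sum_\alpha
\langle H_\alpha,\,t(N+1)H_\alpha\rangle\ .
\eeq
Since $x\leq e^{x-1}$ and $e^t\leq(1-t)^{-1}$, the spectral theorem yields
\beq
t(N+1)\leq\frac{(1-t)^{-N}}{e(1-t)}
=\frac1{e(1-t)}\,{\cal G}\Big(\big(1-t|u\rangle\langle u|\big)^{-1}\Big)\ .
\eeq
Inserting this in (\ref{blind}) and using (\ref{gt}), we obtain
(\ref{step}).
\end{proof}

The second lemma bounds the permanent for random vectors. Uniformly
distributed vectors were used in \cite{AGOS} to show that the relaxation
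studied there is tight. We need a version with an explicit error, uniform
in $d$.

\begin{lem}\label{L2}
Let $\K=\R$ or $\C$, let $d\geq2$, and assume that $D=\binom{n+d-1}{n}$
satisfies $\log D\leq n$. Let $v_1,\dots,v_n$ be independent and uniformly
distributed on the unit sphere of $\K^d$. Put
$$
h=\gamma+\psi(d)\quad\mbox{if }\K=\C\ ,\qquad
h=\gamma+\log2+\psi(d/2)\quad\mbox{if }\K=\R\ .
$$
Then, with probability at least $1-1/D$,
\beq\label{rand}
\log\frac{\per A}{n!}\leq-nh+4\sqrt{n\log D}\ .
\eeq
\end{lem}

\begin{proof}
Let $f(x)=\prod_i\langle v_i,x\rangle$, and let $dx$ be the uniform
probability measure on the unit sphere of $\C^d$. The maximum of $|f|^2$ on
this sphere is $M_1(A)$. We first claim that, for $0<s\leq1$,
\beq\label{mean}
M_1(A)^s\leq D\int|f(x)|^{2s}dx\ .
\eeq
Choose coordinates $x=(x_1,x')$ so that the maximum is attained at $(1,0)$.
The function $\zeta\mapsto|f(x_1,\zeta x')|^{2s}$ is subharmonic. Its
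average over $|\zeta|=1$ is therefore at least
$|f(x_1,0)|^{2s}=|x_1|^{2sn}M_1(A)^s$. Since
$$
\int|x_1|^{2sn}dx=\prod_{j=1}^{d-1}\frac{j}{j+sn}\geq\frac1D\ ,
$$
(\ref{mean}) follows.

Next, fix a unit vector $x\in\C^d$. If $\K=\C$, then $|\langle v,x\rangle|^2$
has the Beta$(1,d-1)$ distribution. Thus
\beq\label{momC}
\Ex|\langle v,x\rangle|^{2s}=\frac{\Gamma(1+s)\Gamma(d)}{\Gamma(d+s)}\ .
\eeq
If $\K=\R$, multiply $x$ by a phase so that its real and imaginary parts are
orthogonal. Then $|\langle v,x\rangle|^2$ is distributed as
$\theta y_1^2+(1-\theta)y_2^2$, where $0\leq\theta\leq1$ and $y$ is uniform
on the unit sphere of $\R^d$. The $s$th moment of this variable is concave
in $\theta$ and invariant under $\theta\mapsto1-\theta$. It is therefore
largest at $\theta=1/2$. Since $y_1^2+y_2^2$ has the Beta$(1,d/2-1)$
distribution (it equals $1$ if $d=2$), we get
\beq\label{momR}
\Ex|\langle v,x\rangle|^{2s}\leq
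2^{-s}\,\frac{\Gamma(1+s)\Gamma(d/2)}{\Gamma(d/2+s)}\ .
\eeq
Now $\log\Gamma(1+s)\leq-\gamma s+s^2$, because $\psi(1)=-\gamma$ and
$\psi'\leq\pi^2/6$ on $[1,\infty)$. Also
$\log\Gamma(a+s)\geq\log\Gamma(a)+s\psi(a)$ by convexity. In both cases,
therefore, $\Ex|\langle v,x\rangle|^{2s}\leq e^{-sh+s^2}$.

By (\ref{mean}) and independence, $\Ex\,M_1(A)^s\leq De^{n(-sh+s^2)}$.
Markov's inequality shows that, with probability at least $1-1/D$,
$$
\log M_1(A)\leq-nh+ns+\frac2s\log D\ .
$$
We choose $s=\sqrt{(\log D)/n}$. Finally, $\per A\leq n!\,D\,M_1(A)$ by
(\ref{sand}), and $\log D\leq\sqrt{n\log D}$. This gives (\ref{rand}).
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}\label{s1}

Let $P$ be the maximizer of $\E$. Define
\beq
\kappa_i=\frac1{\langle v_i,Pv_i\rangle}\ ,\qquad
g_i^{-1}=1-\sum_{j=1}^i\kappa_j|v_j\rangle\langle v_j|
\quad(0\leq i\leq n)\ .
\eeq
By (\ref{EL}), $g_i^{-1}\geq P^{-1}>0$ for all $i$. Moreover $g_0=1$ and
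$g_n=P$.

Fix $q$ and a unit vector $\xi\in(\C^q)^{\otimes n}$. For $0\leq i\leq n$
let
$$
F_{\alpha_1\dots\alpha_i}=\sum_{\alpha_{i+1},\dots,\alpha_n}
\xi_{\alpha_1\dots\alpha_n}\,a^*(v_{i+1}\otimes e_{\alpha_{i+1}})\cdots
a^*(v_n\otimes e_{\alpha_n})\,\Omega\ ,
$$
and
$$
X_i=\sum_{\alpha_1,\dots,\alpha_i}\langle F_{\alpha_1\dots\alpha_i},
{\cal G}(g_i)F_{\alpha_1\dots\alpha_i}\rangle\ .
$$
Then $X_0=\|\Psi_\xi\|^2$. Also $X_n=\|\xi\|^2=1$, since ${\cal G}(g_n)$
fixes the vacuum. We have
$$
F_{\alpha_1\dots\alpha_{i-1}}=\sum_{\alpha_i}a^*(v_i\otimes e_{\alpha_i})
F_{\alpha_1\dots\alpha_i}\ .
$$
Applying Lemma~\ref{L1} for each value of $(\alpha_1,\dots,\alpha_{i-1})$
and summing, we obtain
\beq
X_{i-1}\leq\frac1{e\kappa_i}\,\frac{\det g_i}{\det g_{i-1}}\,X_i\ .
\eeq
The determinants telescope, and hence
\beq
\|\Psi_\xi\|^2\leq e^{-n}\det P\prod_{i=1}^n\langle v_i,Pv_i\rangle
=e^{E(A)}\ .
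\eeq
In the last step we used $\Tr(P-1)=n$. Taking $q=d$ and using (\ref{chain})
proves the first inequality in (\ref{main}). The second is (\ref{low}), and
the statement about $A\circ B$ follows from (\ref{chain}).

\subsection{Proof of Theorem~\ref{T2}}\label{s2}

Let $d=\lceil n^{1/3}\rceil\geq2$. Since $D\leq(n+1)^{d-1}$, we have
$$
\log D\leq n^{1/3}\log(n+1)\leq n\ .
$$
By Lemma~\ref{L2} there are unit vectors $v_i\in\R^d$ for which (\ref{rand})
holds. Their Gram matrix $A$ is a real correlation matrix. The inequality
$\psi(x)\geq\log x-1/x$ gives $h\geq\gamma+\log d-2/d$, and therefore
\beq\label{up2}
\per A\leq\frac{n!}{d^n}\exp\Big(-\gamma n+2n^{2/3}
+4n^{2/3}\sqrt{\log(n+1)}\Big)\ .
\eeq

The matrix $A\circ A$ is the Gram matrix of the vectors $v_i\otimes v_i$.
Each of them has inner product $d^{-1/2}$ with the unit vector
$x=d^{-1/2}\sum_{j}e_j\otimes e_j$, which purifies the density matrix $1/d$.
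Proposition~\ref{P1} with $q=1$, applied to $A\circ A$, gives
\beq\label{lo2}
\per(A\circ A)\geq n!\prod_{i=1}^n|\langle x,v_i\otimes v_i\rangle|^2
=\frac{n!}{d^n}\ .
\eeq
Since $\log(n+1)\geq1$, the theorem follows from (\ref{up2}), (\ref{lo2})
and (\ref{chain}).

\subsection{Proof of Theorem~\ref{T3}}\label{s3}

To prove (a), we may pass to a subsequence along which $q$ is either
constant or tends to infinity. In the second case $c_q\to\gamma$, and (a)
follows from Theorem~\ref{T1}. In the first case we use
Proposition~\ref{P1}, which gives
\beq
\Lambda_q(A)\leq\binom{n+dq-1}{n}e^{c_qn}\,n!\,M_1(A)
\leq\binom{n+dq-1}{n}e^{c_qn}\per A\ .
\eeq
The binomial coefficient is $e^{o(n)}$ because $dq=o(n)$.

In view of (a) and (\ref{chain}), for (b) we need only a lower bound on
$\Lp_q(A)/\per A$. Suppose first that the $v_i$ are independent and uniform
on the unit sphere of $\C^d$. Let $Q$ be the projection onto the first $q$
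coordinates. Taking $\rho=Q/q$ in (\ref{sand}), we find
\beq
\frac1n\log\frac{\Lp_q(A)}{n!}\geq\frac1n\sum_{i=1}^n\log|Qv_i|^2-\log q\ .
\eeq
The variable $|Qv_i|^2$ has the Beta$(q,d-q)$ distribution (it equals $1$ if
$q=d$). Its logarithm has mean $\psi(q)-\psi(d)$ and variance
$\psi'(q)-\psi'(d)\leq\pi^2/6$. We apply Chebyshev's inequality to the sum,
and Lemma~\ref{L2}, in which $\log D=o(n)$ and $D\geq n+1$, to $\per A$.
With probability tending to one,
\beq\label{iid}
\frac1n\log\frac{\Lp_q(A)}{\per A}\geq
\psi(q)-\psi(d)-\log q+\gamma+\psi(d)-o(1)=c_q-o(1)\ .
\eeq
The left side does not change if the $v_i$ are multiplied by nonzero
scalars. Thus (\ref{iid}) also holds for independent standard complex
Gaussian vectors.

Now let $Z$ be a $d\times m$ matrix with independent standard complex
Gaussian entries, and columns $z_i$. The first $d$ rows of a Haar unitary
have the distribution of $(ZZ^*)^{-1/2}Z$. We may therefore take
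\beq\label{couple}
v_i=(ZZ^*)^{-1/2}z_i\ .
\eeq
Since $d/m\to0$, the norm $\varepsilon=\|m^{-1}ZZ^*-1\|$ tends to zero in
probability \cite[Sect.~4.6]{V}. Let $A'$ be the Gram matrix of
$m^{-1/2}z_1,\dots,m^{-1/2}z_n$. For $\varepsilon<1$,
$$
(1+\varepsilon)^{-1}A'\leq A\leq(1-\varepsilon)^{-1}A'\ .
$$
The permanent is monotone on positive semidefinite matrices, because $\Pi(A)$
is a principal submatrix of $A^{\otimes n}$ and $n!\per A$ is the sum of its
entries. The map $A\mapsto A\circ B$ is monotone by Schur's product theorem.
It follows that
$$
\frac{\Lp_q(A)}{\per A}\geq\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^n\,
\frac{\Lp_q(A')}{\per A'}\ .
$$
Together with (\ref{iid}) for $A'$, this proves (b).

\subsection{Proof of Corollary~\ref{C1}}\label{s4}

The nonzero eigenvalues of $\Pi(A)$, with their multiplicities, are those of
the operator $S=\sum_\sigma|v_\sigma\rangle\langle v_\sigma|$ on
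$(\C^d)^{\otimes n}$. In particular ${\cal N}\leq d^n$.

For a Young diagram $\lambda$ with $n$ boxes and at most $d$ rows, let
$P_\lambda$ be the projection onto the corresponding isotypic component. Let
$f_\lambda$ and $d_\lambda$ be the dimensions of the irreducible
representations of $S_n$ and $U(d)$, respectively. Since $S$ commutes with
permutations, it has an eigenvector with eigenvalue $\Lambda(A)$ in some such
component. For this $\lambda$, and $v=v_1\otimes\dots\otimes v_n$,
\beq\label{deg}
{\cal N}\geq f_\lambda\ ,\qquad
f_\lambda\Lambda(A)\leq\Tr[P_\lambda S]=n!\,\|P_\lambda v\|^2\ .
\eeq

We estimate $\|P_\lambda v\|$ by an argument familiar from spectrum
estimation \cite{CM}. Let $p$ be the diagonal matrix with entries
$p_j=\lambda_j/n$, and write $p^\lambda=\prod_jp_j^{\lambda_j}$. By
Schur--Weyl duality, the Haar average of $(WpW^*)^{\otimes n}$ over
$W\in U(d)$ is $\sum_\mu d_\mu^{-1}s_\mu(p)P_\mu$, where $s_\mu$ is the Schur
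polynomial. All coefficients are nonnegative, and $s_\lambda(p)\geq p^\lambda$.
Hence there is a density matrix $\rho$ with eigenvalues $p_j$ such that
\beq\label{spec}
\|P_\lambda v\|^2\leq\frac{d_\lambda}{p^\lambda}\prod_{i=1}^n
\langle v_i,\rho\,v_i\rangle\ .
\eeq
The dimension formulas and Stirling's formula give
\beq\label{dims}
d_\lambda=e^{O(\log n)}\ ,\qquad f_\lambda\,p^\lambda=e^{O(\log n)}\ ,
\eeq
uniformly in $\lambda$ for fixed $d$. On the other hand, (\ref{sand}) with
the trial density matrix $1/d$ shows that
$\Lambda(A)\geq n!\,d^{-n}\prod_i|v_i|^2$. Put $u_i=v_i/|v_i|$. Combining
(\ref{deg})--(\ref{dims}) with the arithmetic-geometric mean inequality, we
obtain
\beq\label{flat}
\frac1n\sum_{i=1}^n\sqrt{d\,\langle u_i,\rho\,u_i\rangle}\geq
\Big(\prod_{i=1}^nd\,\langle u_i,\rho\,u_i\rangle\Big)^{1/2n}\geq1-o(1)\ .
\eeq

By (\ref{couple}), $\max_i|u_i-z_i/|z_i||\to0$ in probability. The law of
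large numbers and equicontinuity then show that the left side of
(\ref{flat}) converges in probability, uniformly over all density matrices,
to $\int\sqrt{d\,\langle u,\rho\,u\rangle}\,du$. By Schwarz's inequality this
integral is at most $1$, with equality only for $\rho=1/d$. By compactness,
(\ref{flat}) forces $p_j\to1/d$ in probability. Now (\ref{dims}) gives
$n^{-1}\log f_\lambda\to\log d$, and the corollary follows from (\ref{deg}).

\appendix
\section{Appendix: Proof of Propositions~\ref{P1} and~\ref{P2}}

\begin{proof}[Proof of Proposition~\ref{P1}]
Regard $v\otimes\xi$, with $v=v_1\otimes\dots\otimes v_n$, as a vector in
$(\C^d\otimes\C^q)^{\otimes n}$. Let $P_{\rm s}$ be the projection onto the
symmetric subspace. Then
$\|\Psi_\xi\|^2=n!\,\|P_{\rm s}(v\otimes\xi)\|^2$.

For a unit vector $x\in\C^d\otimes\C^q$, let $\rho_x$ be its reduced density
matrix on $\C^d$. The $\rho_x$ are exactly the density matrices of rank at
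most $q$. Define $y_i\in\C^q$ by
$\langle y_i,w\rangle=\langle x,v_i\otimes w\rangle$. Then
\beq\label{pur}
|y_i|^2=\langle v_i,\rho_xv_i\rangle\ ,\qquad
\langle x^{\otimes n},v\otimes\xi\rangle
=\langle y_1\otimes\dots\otimes y_n,\xi\rangle\ .
\eeq
Choose $x$ such that $\rho_x$ is a maximizer for $M_q(A)$, and let
$\xi=\bigotimes_iy_i/|y_i|$. Since $x^{\otimes n}$ is a symmetric unit
vector, $\|\Psi_\xi\|^2\geq n!\prod_i|y_i|^2=n!\,M_q(A)$. This is the first
inequality in (\ref{sand}).

By Schur's lemma,
$$
P_{\rm s}=\binom{n+dq-1}{n}\int|x^{\otimes n}\rangle\langle x^{\otimes n}|\,dx\ .
$$
By (\ref{pur}), $|\langle x^{\otimes n},v\otimes\xi\rangle|^2\leq M_q(A)$ for
all unit vectors $x$ and $\xi$. This proves the last inequality in
(\ref{sand}).

For (\ref{round}), let $\rho$ be a maximizer for $M_q(A)$, and let $z$ be a
complex Gaussian vector with covariance $\rho$. Then
\beq\label{elog}
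\Ex\log|\langle v_i,z\rangle|^2=\log\langle v_i,\rho\,v_i\rangle-\gamma\ .
\eeq
Moreover, $|z|^2$ is distributed as $\sum_{j=1}^qp_j\eta_j$, where the
$\eta_j$ are independent standard exponential variables, $p_j\geq0$ and
$\sum_jp_j=1$. The expectation of its logarithm is concave and symmetric in
$(p_1,\dots,p_q)$. It is therefore at most its value at $p_j=1/q$, which is
$\psi(q)-\log q$. Using $z/|z|$ as a trial vector for $M_1(A)$ and
averaging, we get
$$
\log M_1(A)\geq\log M_q(A)-n\gamma-n\big(\psi(q)-\log q\big)\ .
$$
This is (\ref{round}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
We follow \cite{AE}. The functional $\E$ is strictly concave, and it tends to
$-\infty$ when an eigenvalue of $P$ tends to $0$ or to $\infty$. It therefore
has a unique maximizer. The first equation in (\ref{EL}) states that the
derivative of $\E$ vanishes there. The second follows by multiplying the
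first by $P$ and taking the trace.

Let $\mu$ and $\nu$ be the centered complex Gaussian measures on $\C^d$ with
covariances $1$ and $P$. By Wick's rule,
$\per A=\int\prod_i|\langle v_i,z\rangle|^2d\mu(z)$. Jensen's inequality gives
$$
\log\per A\geq\sum_{i=1}^n\int\log|\langle v_i,z\rangle|^2d\nu
-\int\log\frac{d\nu}{d\mu}\,d\nu\ .
$$
As in (\ref{elog}), the $i$th term of the sum equals
$\log\langle v_i,Pv_i\rangle-\gamma$. The last integral equals
$\Tr(P-1)-\log\det P$. The right side is thus $E(A)-\gamma n$, which proves
(\ref{low}).
\end{proof}

\end{document}
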